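\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\link}{\operatorname{link}}

\title{An exchange ordering for chordal clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Woodroofe's theorem that chordal clutters have
shellable independence complexes. Rather than ordering the facets, we order
all of the independent sets, by a single deletion-contraction step. The same
ordering proves his companion theorem on linear resolutions. Neither proof
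uses shedding faces or Alexander duality.
\end{abstract}

\section{Introduction}

A \emph{clutter} $\C$ on a finite vertex set $V$ is a family of pairwise
incomparable subsets of $V$, called \emph{circuits}. A subset of $V$ is
\emph{independent} if it contains no circuit, and the independent sets form
the \emph{independence complex} $I(\C)$.

Two classical sources of shellable independence complexes are matroids
\cite{Bj92,PB} and chordal graphs \cite{VV}. Woodroofe \cite{W} introduced
\emph{chordal clutters} as a common generalization, and proved:

\begin{thm}[{\cite[Theorem 1.1]{W}}]\label{thm:shell}
For every chordal clutter $\C$, the complex $I(\C)$ is shellable, and
therefore sequentially Cohen-Macaulay.
\end{thm}

He also extended one direction of Fr\"oberg's theorem \cite{F} from graphs to
clutters:

\begin{thm}[{\cite[Theorem 1.2]{W}}]\label{thm:linres}
For every $d$-uniform chordal clutter $\C$, the ideal generated by the
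monomials of the $d$-sets that are not circuits of $\C$ has a linear
resolution.
\end{thm}

The proof of Theorem \ref{thm:shell} in \cite{W} removes one shedding face for
each circuit through a simplicial vertex. It passes through a chain of
auxiliary clutters, checking at each step that the vertex stays simplicial and
that the relevant link is unchanged, and then appeals to a shelling lemma for
shedding faces. Theorem \ref{thm:linres} is proved separately, using Alexander
duality and the Eagon-Reiner theorem.

We will read off both theorems from one statement, whose proof takes a
paragraph and an exchange lemma of a few lines.

\begin{thm}\label{thm:order}
The independent sets of a chordal clutter have a linear order $<$ such that:
\begin{enumerate}
\item[(1)] every independent set precedes its proper subsets;
\item[(2)] if $\sigma<\tau$ and $\tau\not\subseteq\sigma$, then there are
$x\in\sigma\setminus\tau$ and $y\in\tau\setminus\sigma$ such that
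$(\tau\setminus\{y\})\cup\{x\}$ is independent and precedes $\tau$.
\end{enumerate}
\end{thm}

The vertex $y$ that leaves gives the shelling, and the vertex $x$ that enters
gives linear quotients. The simplification comes from ordering all faces. The
facets of $I(\C)$ do not split into those of the contraction $\C/v$ and those
of the deletion $\C\setminus v$, since a facet of $I(\C\setminus v)$ need not
be maximal in $I(\C)$. The faces do split in this way, so the induction needs
only these two minors.

The ingredients have clear precedents. The argument is modeled on the
lexicographic shelling of a matroid \cite{Bj92}, and related exchange
conditions for a fixed vertex order were studied by Kokubo and Hibi \cite{KH}
and by Samper \cite{Sa}. The exchange lemma rests on the uniqueness of
fundamental circuits, which also underlies \cite[Lemma 5.1]{W}. The closest
work concerns Theorem \ref{thm:linres}. For $d$ the minimum circuit
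cardinality, Seyed Fakhari \cite[Proposition 2.4]{SF} and Guo, Shen and Wu
\cite[Theorem 3.2]{GSW} order the independent $d$-sets by the recursion that
we use, relying on lemmas from \cite[Section 6]{W}. The latter authors obtain
(2) for these sets, under the name \emph{strong shellability}. Our
contribution is to see that the recursion works on all independent sets at
once, where it needs no preparation and yields Theorem \ref{thm:shell}.

\medskip

Section \ref{sec:background} collects the definitions. In Section
\ref{sec:shell} we prove Theorems \ref{thm:order} and \ref{thm:shell}, and in
Section \ref{sec:linres} we deduce Theorem \ref{thm:linres}. Section
\ref{sec:decomp}, which is not needed for any of these, recovers the
refinements of the two theorems that \cite{W} states in terms of
decomposability.

\subsection{Notation}

Circuits are written $e$, and independent sets $\rho,\sigma,\tau$. We
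abbreviate $\tau\cup\{x\}$ to $\tau+x$ and $\tau\setminus\{y\}$ to $\tau-y$.

\section{Background}\label{sec:background}

\subsection{Minors and chordality}

Let $v$ be a vertex of $\C$. The \emph{deletion} $\C\setminus v$ and the
\emph{contraction} $\C/v$ are clutters on $V-v$. The circuits of the first are
the circuits of $\C$ avoiding $v$, and those of the second are the minimal
sets of the form $e-v$ with $e$ a circuit of $\C$. Hence for
$\rho\subseteq V-v$,
\begin{equation}\label{eq:split}
\rho\in I(\C\setminus v)\iff\rho\in I(\C),\qquad
\rho\in I(\C/v)\iff\rho+v\in I(\C).
\end{equation}
We allow singleton circuits, and also the clutter $\{\emptyset\}$, which has
no independent sets. A \emph{minor} is the result of any sequence, possibly
empty, of deletions and contractions.

Following \cite{W}, a vertex $v$ is \emph{simplicial} if, whenever $e_1$ and
$e_2$ are distinct circuits through $v$, the set $(e_1\cup e_2)-v$ contains a
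circuit. A clutter is \emph{chordal} if each of its minors with nonempty
vertex set has a simplicial vertex. Minors of chordal clutters are thus
chordal.

\subsection{Shellings and linear quotients}

A linear order on the facets (maximal faces) of a simplicial complex is a
\emph{shelling} if it satisfies the following condition
\cite[Lemma 2.3]{BW}:
\begin{quote}
(S) for all facets $\sigma<\tau$, there are a facet $\rho<\tau$ and a vertex
$y\notin\sigma$ with $\tau\setminus\rho=\{y\}$.
\end{quote}
A shellable complex whose facets all have the same dimension is
Cohen-Macaulay over $\mathbb{Z}$ and over every field
\cite[Section 11]{Bj95}. A complex is \emph{sequentially Cohen-Macaulay} if,
for each $d$, its faces of cardinality $d$ generate a Cohen-Macaulay complex.

In a polynomial ring over a field with variables $X_v$ ($v\in V$), write
$X^\sigma=\prod_{v\in\sigma}X_v$. An ideal minimally generated by monomials
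$m_1,\dots,m_t$ has \emph{linear quotients} in this order if each ideal
$(m_1,\dots,m_{j-1}):m_j$ is generated by variables. If in addition the $m_j$
all have the same degree, then the ideal has a linear resolution
\cite[Proposition 8.2.1]{HH}.

\section{Shellability of the independence complex}\label{sec:shell}

We begin by showing that a simplicial vertex can be exchanged as in a matroid.

\begin{lem}\label{lem:exchange}
Let $v$ be a simplicial vertex of a clutter, and let $\sigma,\tau$ be
independent sets with $v\in\sigma\setminus\tau$ and $\tau\not\subseteq\sigma$.
Then $\tau-y+v$ is independent for some $y\in\tau\setminus\sigma$.
\end{lem}

\begin{proof}
Every circuit in $\tau+v$ passes through $v$. As $v$ is simplicial, two such
circuits would give a circuit in $\tau$, so there is at most one. If there is
none, take any $y\in\tau\setminus\sigma$. If there is one, it is not contained
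in the independent set $\sigma$, and we take $y$ to be one of its vertices
outside $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Choose a
simplicial vertex $v$. By \eqref{eq:split}, the independent sets containing
$v$ are ordered by the inductive order for $\C/v$, and those avoiding $v$ by
the inductive order for $\C\setminus v$. List the sets containing $v$ first.
For two sets in the same block, (1) and (2) hold by induction. Otherwise we
have $\sigma<\tau$ with $v\in\sigma\setminus\tau$. Then
$\sigma\not\subseteq\tau$, as (1) requires. Lemma \ref{lem:exchange} gives (2)
with $x=v$, because $\tau-y+v$ lies in the first block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shell}]
Let $\sigma<\tau$ be facets. Take $x$ and $y$ from (2), and extend $\tau-y+x$
to a facet $\rho$. By (1) we have $\rho\leq\tau-y+x<\tau$. The facet $\rho$
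contains $\tau-y$ but cannot contain the facet $\tau$, so
$\tau\setminus\rho=\{y\}$. Since $y\notin\sigma$, condition (S) holds.

Similarly, (2) gives (S) for the independent sets of any fixed cardinality,
with $\rho=\tau-y+x$. So $I(\C)$ is sequentially Cohen-Macaulay.
\end{proof}

\begin{example}
Let $\C$ be the path with edges $ab$ and $bc$. Choosing the vertices in the
order $a,b,c$ gives
\[
ac<a<b<c<\emptyset,
\]
and so the shelling $ac,\,b$. Here $c$ is a facet of $I(\C\setminus a)$ but
not of $I(\C)$. In a matroid every vertex of every minor is simplicial, so any
fixed vertex order can be used, and we recover the lexicographic shelling. In
general the vertex chosen may depend on the minor.
\end{example}

\section{Linear resolutions}\label{sec:linres}

The other half of property (2) gives the following.

\begin{cor}\label{cor:linquo}
Let $\C$ be a chordal clutter and $d\geq1$. The ideal generated by the
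monomials $X^\sigma$, for $\sigma$ independent of cardinality $d$, has linear
quotients and hence a linear resolution.
\end{cor}

\begin{proof}
Order the generators by Theorem \ref{thm:order}. The quotient ideal at
$X^\tau$ is generated by the monomials $X^{\sigma\setminus\tau}$, where
$\sigma<\tau$ and $|\sigma|=d$. For each such $\sigma$, property (2) gives
$x\in\sigma\setminus\tau$ and an earlier independent $d$-set $\rho=\tau-y+x$.
So the variable $X_x=X^{\rho\setminus\tau}$ lies in the quotient ideal and
divides $X^{\sigma\setminus\tau}$.
\end{proof}

If no circuit has fewer than $d$ vertices, then a $d$-set is independent
exactly when it is not a circuit. Thus Corollary \ref{cor:linquo} contains
Theorem \ref{thm:linres}, as well as its non-uniform version
\cite[Corollary 6.10]{W}.

\section{$k$-decomposability}\label{sec:decomp}

We recall the terminology of \cite[Section 3]{W}, which builds on \cite{J,PB}.
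For a face $\sigma$ of a complex $\Delta$, the complex $\Delta\setminus\sigma$
consists of the faces not containing $\sigma$, and $\link_\Delta\sigma$
consists of the sets $\tau\setminus\sigma$ for faces $\tau\supseteq\sigma$. A
nonempty face $\sigma$ is a \emph{shedding face} if for each face
$\tau\supseteq\sigma$ and each $y\in\sigma$, some $x\notin\tau$ makes
$\tau-y+x$ a face.

A complex $\Delta$ is \emph{$k$-decomposable} if it has at most one facet, or
if it has a shedding face $\sigma$ of dimension at most $k$ with
$\Delta\setminus\sigma$ and $\link_\Delta\sigma$ both $k$-decomposable.
\emph{Vertex decomposable} means $0$-decomposable. A cone over a
$k$-decomposable complex is $k$-decomposable, using the same shedding faces.

\subsection{Alexander duals}

Let $\Gamma_d(\C)$ be the complex whose facets are the sets $V\setminus\sigma$,
for $\sigma$ independent of cardinality $d$. It is the Alexander dual of the
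Stanley-Reisner complex of the ideal in Corollary \ref{cor:linquo}. The next
statement is \cite[Theorem 6.9]{W} when $d$ is the minimum circuit
cardinality. For graphs and arbitrary $d$ it is due to Bayer et al.\
\cite[Theorem 1.3]{BDJ}.

\begin{prop}
If $\C$ is chordal, then $\Gamma_d(\C)$ is vertex decomposable for every $d$.
\end{prop}

\begin{proof}
We use induction on $|V|$, and may assume that there are at least two facets.
Let $v$ be simplicial. By \eqref{eq:split}, the facets avoiding $v$ generate
$\Gamma_{d-1}(\C/v)$, and those containing $v$ generate the cone over
$\Gamma_d(\C\setminus v)$. If only one kind occurs we are done.

Otherwise some independent $d$-set $\sigma$ contains $v$. For each facet
$V\setminus\tau$ containing $v$, Lemma \ref{lem:exchange} gives $y\in\tau$
such that $(V\setminus\tau)-v+y$ is a facet. Hence $v$ is a shedding vertex,
with deletion $\Gamma_{d-1}(\C/v)$ and link $\Gamma_d(\C\setminus v)$.
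\end{proof}

\subsection{Simplicial vertices in contractions only}

Finally, \cite[Corollaries 5.3 and 5.4]{W} bound the dimension of the shedding
faces of $I(\C)$, and ask for simplicial vertices only in contractions. For
this we use Woodroofe's own shedding faces; only the verification is
shortened. Call $v$ a \emph{loop} if $\{v\}$ is not independent. We write
$\C/\sigma$ for the result of contracting each vertex of $\sigma$, and count
$\C$ among its own contractions.

\begin{prop}\label{prop:contractions}
Let $k\geq2$, and let every circuit of $\C$ have at most $k$ vertices. Suppose
that each contraction of $\C$ that has a non-loop has a simplicial non-loop.
Then $I(\C)$ is $(k-2)$-decomposable and shellable.
\end{prop}

\begin{proof}
The hypotheses pass to contractions, and we use induction on $|V|$. If all
vertices are loops, then $I(\C)$ has at most one face. Otherwise let $v$ be a
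simplicial non-loop, and let $\sigma_1,\dots,\sigma_m$ be the sets $e-v$ for
the circuits $e$ through $v$. These are nonempty faces of dimension at most
$k-2$. Since $v$ is simplicial, no face contains two of the sets
$\{v\},\sigma_1,\dots,\sigma_m$. Hence if a face $\tau$ contains $\sigma_i$
and $y\in\sigma_i$, then
\begin{equation}\label{eq:swap}
\text{$\tau-y+v$ contains no $\sigma_j$, and so is a face.}
\end{equation}

Delete $\sigma_1,\dots,\sigma_m$ in turn. When we reach $\sigma_i$, no face
containing it has yet been removed, so its link is $I(\C/\sigma_i)$. It is a
shedding face by \eqref{eq:swap}. What remains at the end is the cone over
$I(\C/v)$. By induction, $I(\C)$ is $(k-2)$-decomposable.

Each facet contains exactly one of $\{v\},\sigma_1,\dots,\sigma_m$. List the
corresponding groups of facets in this order, arranging each by a shelling of
its link. Then (S) holds within each group. If $\tau\supseteq\sigma_i$ and
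$\tau'$ lies in an earlier group, choose $y\in\sigma_i\setminus\tau'$. Any
facet $\rho\supseteq\tau-y+v$ lies in the first group and has
$\tau\setminus\rho=\{y\}$, which gives (S).
\end{proof}

\begin{rem}
Chordal clutters satisfy the hypothesis on contractions. Indeed, in a clutter
with a non-loop, each loop lies in no circuit but its own singleton. So a
vertex that is simplicial after all loops are deleted was simplicial before.

The restriction to non-loops must also be understood in
\cite[Corollary 5.3]{W}, because loops are vacuously simplicial. For example,
the disjoint union of a $4$-cycle and an edge has a simplicial vertex, as does
each of its contractions with nonempty vertex set, but its independence
complex is not shellable. Sections \ref{sec:shell} and \ref{sec:linres} need
no such restriction: if $v$ is a loop, the first block is simply empty.
\end{rem}

\begin{thebibliography}{99}

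\bibitem{BDJ}
M.~Bayer, M.~Denker, M.~Jeli\'c Milutinovi\'c, R.~Rowlands, S.~Sundaram and
L.~Xue, \emph{Total cut complexes of graphs}, arXiv:2209.13503.

\bibitem{Bj92}
A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric
lattices}, in Matroid Applications, Cambridge Univ. Press, 1992, 226--283.

\bibitem{Bj95}
A.~Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics,
Elsevier, 1995, 1819--1872.

\bibitem{BW}
A.~Bj\"orner and M.~L.~Wachs, \emph{Shellable nonpure complexes and posets.
I}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem{F}
R.~Fr\"oberg, \emph{On Stanley-Reisner rings}, in Topics in Algebra, Part 2,
Banach Center Publ. \textbf{26}, PWN, 1990, 57--70.

\bibitem{GSW}
J.~Guo, Y.-H.~Shen and T.~Wu, \emph{Edgewise strongly shellable clutters},
arXiv:1604.05414.

\bibitem{HH}
J.~Herzog and T.~Hibi, \emph{Monomial Ideals}, Graduate Texts in Mathematics
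\textbf{260}, Springer, 2011.

\bibitem{J}
J.~Jonsson, \emph{Optimal decision trees on simplicial complexes}, Electron.
J. Combin. \textbf{12} (2005), Research Paper 3.

\bibitem{KH}
M.~Kokubo and T.~Hibi, \emph{Weakly polymatroidal ideals}, Algebra Colloq.
\textbf{13} (2006), 711--720.

\bibitem{PB}
J.~S.~Provan and L.~J.~Billera, \emph{Decompositions of simplicial complexes
related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980),
576--594.

\bibitem{Sa}
J.~A.~Samper, \emph{Quasi-matroidal classes of ordered simplicial complexes},
arXiv:1608.04025.

\bibitem{SF}
S.~A.~Seyed Fakhari, \emph{On the Stanley depth of squarefree monomial
ideals}, arXiv:1409.5270.

\bibitem{VV}
A.~Van Tuyl and R.~H.~Villarreal, \emph{Shellable graphs and sequentially
Cohen-Macaulay bipartite graphs}, J. Combin. Theory Ser. A \textbf{115}
(2008), 799--814.

\bibitem{W}
R.~Woodroofe, \emph{Chordal and sequentially Cohen-Macaulay clutters},
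Electron. J. Combin. \textbf{18} (2011), no.~1, Paper 208; arXiv:0911.4697.

\end{thebibliography}

\end{document}
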